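\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\PL}{A_{\mathrm{PL}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Purity, formality, and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Dupont's theorem that purity of cohomology implies (partial) formality for smooth complex varieties. The formality zig-zag is written down explicitly in terms of logarithmic forms and their conjugates. It uses the Hodge filtration alone, and needs neither Morgan's model nor a weight filtration on cochains. The formality of toric arrangement complements follows by deletion and restriction.
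\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{formal} if its algebra of rational polynomial forms can be linked, by quasi-isomorphisms, to an algebra with zero differential. It is \emph{$r$-formal} if this can be done with maps that are bijective on cohomology up to degree~$r$ and injective in degree~$r+1$. Formality is the case~$r=\infty$.

Smooth projective varieties are formal, by Deligne, Griffiths, Morgan and Sullivan~\cite{DGMS75}. Open varieties need not be, but Dupont~\cite{Dup16} found two sufficient conditions in terms of Deligne's mixed Hodge structure. The aim of this note is to simplify the proof of his result.

\begin{thm}[Dupont; see \S\ref{parproof}]\label{thmmain}
Fix~$r\in\{0,1,\ldots,\infty\}$. A smooth complex variety~$U$ is~$r$-formal over~$\Q$ in each of the following cases:
\begin{enumerate}
\item $H^k(U)$ is pure of weight~$k$ whenever~$k\leq r+1$;
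\item $H^k(U)$ is pure of weight~$2k$ whenever~$k\leq r$.
\end{enumerate}
\end{thm}

Dupont deduces this in a few lines from a deep theorem of Morgan~\cite{Mor78}, which says that the first page of the weight spectral sequence is a rational model of~$U$. The work lies in that theorem. One builds a multiplicative mixed Hodge diagram, puts a bigrading on its minimal model, and descends the weight grading to~$\Q$. Cirici and Horel~\cite{CH20} later obtained a functorial statement that also covers singular varieties and other weights. They too lift the mixed Hodge structure to cochains and split it over~$\Q$, now by~$\infty$-categorical methods; see~\cite{EH24} for a survey.

We show that Theorem~\ref{thmmain} requires no such lift. From Hodge theory we take only Deligne's description of the Hodge filtration~$F$ on the vector spaces~$H^k(U;\C)$. In case~(1), the zig-zag is
$$A\longleftarrow B\longrightarrow \gr_F H^\bullet(U;\C),$$
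where~$A$ is the de Rham algebra, and~$B$ consists of paths in~$A$ from a logarithmic form to the conjugate of a logarithmic form, subject to conditions on their types. One long exact sequence computes the cohomology of~$B$, and this is the whole argument over~$\C$. The passage from~$\C$ to~$\Q$ is a classical general fact. We include a short proof of it, so that no part of Morgan's work is merely moved into another reference.

The construction of~$B$ appears to be new. It is modelled on the zig-zag of~\cite{DGMS75}, and combines two familiar devices: Deligne's d\'ecalage~\cite[1.3.3]{Del71}, and the gluing of algebras along polynomial paths, as in~\cite{Nav87}. For case~(2) we claim no novelty over~$\C$. There the holomorphic logarithmic forms already do the job, as in Brieskorn's work~\cite{Bri73}. This consequence of~\cite[3.2.14]{Del71} is used by Alm and Petersen~\cite{AP17} and is stated by Horel~\cite[Theorem~2.1]{Hor16}, who thanks Dupont for explaining it.

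We then recover the applications of~\cite{Dup16}. The Gysin sequence replaces the Leray spectral sequence used there, so mixed Hodge modules are not needed.

\begin{thm}[Dupont; see Theorems~\ref{thmarr} and~\ref{thmtoric}]
The complement of a hypersurface arrangement is~$r$-formal, provided that its strata~$S$ have~$H^k(S)$ pure of weight~$2k$ in the range~$k+\mathrm{codim}(S)\leq r$. In particular, complements of hyperplane arrangements and of toric arrangements are formal.
\end{thm}

Throughout, varieties are algebraic and defined over~$\C$. A cdga is a unital, non-negatively graded, graded-commutative differential algebra. We put~$\infty\pm1=\infty$.

\section{From purity to formality}

\subsection{Logarithmic forms and the Hodge filtration}

Let~$U$ be a smooth variety. Write~$A$ for its cdga of smooth complex-valued forms, and~$H^k=H^k(A)=H^k(U;\C)$. By Nagata and Hironaka,~$U=X-D$ with~$X$ smooth and compact and~$D$ a simple normal crossing divisor.

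Let~$E^{p,q}\subset A$ be the space of smooth~$(0,q)$-forms on~$X$ with values in the vector bundle~$\Omega^p_X(\log D)$. In a chart where~$D=\{z_1\cdots z_m=0\}$, these are the~$(p,q)$-forms that can be written in terms of~$dz_i/z_i$ ($i\leq m$),~$dz_i$ ($i>m$) and the~$d\bar z_i$, with coefficients smooth on~$X$. Then~$E=\bigoplus E^{p,q}$ is a sub-cdga of~$A$. The subcomplexes~$F^pE=\bigoplus_{i\geq p}E^{i,\bullet}$ satisfy~$F^pE\cdot F^{p'}E\subset F^{p+p'}E$.

\begin{thm}[{Deligne~\cite[3.1.8, 3.2.5, 3.2.13(ii)]{Del71}}]\label{thmdeligne}
For all integers~$p$ and~$k$, the map~$H^k(F^pE)\to H^k$ is injective. Its image is the step~$F^pH^k$ of the Hodge filtration of the mixed Hodge structure on~$H^k(U)$.
\end{thm}

Indeed,~$F^pE$ computes the hypercohomology of~$\Omega_X^{\geq p}(\log D)$ by Dolbeault's lemma. The statement about the image is then the definition of~$F$, and the injectivity is the degeneration at~$E_1$ of the logarithmic Hodge--de Rham spectral sequence.

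In particular~$F^0H^k=H^k$ and~$F^{k+1}H^k=0$, and~$\gr_FH=\bigoplus_{p,k}F^pH^k/F^{p+1}H^k$ is an algebra. We view it as a cdga graded by~$k$, with zero differential. Conjugating, we see that the subcomplex~$\overline{F^qE}\subset A$ has cohomology~$\overline{F^qH^k}\subset H^k$.

If~$H^k(U)$ is pure of weight~$w$, then by definition it has a Hodge decomposition
\begin{equation}\label{eqhodge}
H^k=\bigoplus_{p+q=w}H^{p,q},\qquad F^aH^k=\bigoplus_{p\geq a}H^{p,q},\qquad \overline{F^bH^k}=\bigoplus_{q\geq b}H^{p,q}.
\end{equation}
This is the only way in which weights enter the proof.

\subsection{Formality over $\Q$ and over $\C$}

We use the definitions of~\cite{Dup16}. A morphism of cdga's is an \emph{$r$-quasi-isomorphism} if it is bijective on~$H^k$ for~$k\leq r$ and injective on~$H^{r+1}$. A cdga is \emph{$r$-formal} if a zig-zag of such morphisms joins it to a cdga with zero differential. The space~$U$ is \emph{$r$-formal} if Sullivan's rational cdga~$\PL(U)$ is.

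By the multiplicative de Rham theorem~\cite[\S11]{FHT01}, a zig-zag of quasi-isomorphisms joins~$\PL(U)\otimes\C$ to~$A$. The following fact therefore lets us work with~$A$.

\begin{prop}[Descent]\label{propdescent}
Let~$R$ be a cdga over~$\Q$ with~$H^0(R)=\Q$. If~$R\otimes\C$ is~$r$-formal over~$\C$, then~$R$ is~$r$-formal.
\end{prop}

For cohomology of finite type, which is all we need, this is due to Sullivan~\cite[Theorem~12.1]{Sul77}, Neisendorfer--Miller~\cite{NM78} and Halperin--Stasheff~\cite{HS79} when~$r=\infty$, and to Suciu--Wang~\cite{SW19} when~$r$ is finite. A proof is given in~\S\ref{pardescent}.

\subsection{The path model}

For~$q\geq0$, let~$E_{\leq q}=\bigoplus_{j\leq q}E^{\bullet,j}$, let~$Z_q$ be the space of~$d$-closed forms in~$E_{\leq q}$, and put
$$G_q=E_{\leq q-1}+Z_q\qquad(\text{with }E_{\leq -1}=0).$$
Since~$dE_{\leq q-1}\subset Z_q$, this is a subcomplex of~$A$. For~$x+z\in G_q$ and~$x'+z'\in G_{q'}$, written according to the definition, we have
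\begin{equation}\label{eqproduct}
(x+z)(x'+z')=(xx'+xz'+zx')+zz'\in E_{\leq q+q'-1}+Z_{q+q'}.
\end{equation}
Hence the external direct sum~$G=\bigoplus_{q\geq0}G_q$ is a cdga.

\begin{lem}\label{lemG}
The inclusion~$G_q\subset A$ identifies~$H^k(G_q)$ with~$F^{k-q}H^k$. Moreover, the formula
$$\pi(x+z)=[z] \bmod F^{k-q+1}H^k\qquad(x\in E_{\leq q-1},\ z\in Z_q,\text{ both of degree }k)$$
defines a morphism of cdga's~$\pi:G\to\gr_FH$.
\end{lem}

\begin{proof}
The complex~$F^{k-q}E$ coincides with~$E_{\leq q}$ in degree~$k$, and with~$E_{\leq q-1}$ in degree~$k-1$. So in degree~$k$, the complexes~$F^{k-q}E$ and~$G_q$ have the same cocycles, namely~$Z_q$, and the same coboundaries, namely~$dE_{\leq q-1}$. Theorem~\ref{thmdeligne} gives the first claim.

The form~$z$ is determined by~$x+z$ up to a closed form in~$E_{\leq q-1}$, whose class lies in~$F^{k-q+1}H^k$. Thus~$\pi$ is well defined. It kills coboundaries, and it is multiplicative by~\eqref{eqproduct}.
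\end{proof}

Now let~$A[t,dt]=A\otimes\C[t,dt]$ be the cdga of polynomial paths in~$A$. We write~$\omega(0)$ and~$\omega(1)$ for the results of setting~$dt=0$ and~$t=0$ or~$t=1$. Define
$$B_q=\bigl\{\omega\in A[t,dt]\;:\;\omega(0)\in G_q,\ \ \omega(1)\in\overline{F^qE}\bigr\},\qquad B=\bigoplus_{q\geq0}B_q.$$
Both endpoint conditions are multiplicative, so~$B$ is a cdga. Evaluation at~$0$ maps it to~$G$. Composing with the sum of the inclusions~$G_q\subset A$, or with~$\pi$, we obtain morphisms of cdga's
\begin{equation}\label{eqzigzag}
A\xleftarrow{\ \alpha\ }B\xrightarrow{\ \beta\ }\gr_FH.
\end{equation}

\begin{lem}\label{lemB}
If~$H^{k-1}(U)$ is pure of weight~$k-1$, then evaluation at~$0$ identifies~$H^k(B_q)$ with~$F^{k-q}H^k\cap\overline{F^qH^k}$.
\end{lem}

\begin{proof}
The endpoint map~$B_q\to G_q\oplus\overline{F^qE}$ is onto, since~$(a,b)$ lifts to~$(1-t)a+tb$. Its kernel is the tensor product of~$A$ with the complex~$t(1-t)\C[t]\to\C[t]\,dt$, whose cohomology is the line spanned by~$dt$. For closed~$a$ and~$b$, the lift has differential~$dt\,(b-a)$. By Lemma~\ref{lemG}, the long exact sequence therefore reads
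\begin{multline*}
F^{k-1-q}H^{k-1}\oplus\overline{F^qH^{k-1}}\xrightarrow{\ \delta\ }H^{k-1}\longrightarrow H^k(B_q)\\
\longrightarrow F^{k-q}H^k\oplus\overline{F^qH^k}\xrightarrow{\ \delta\ }H^k,
\end{multline*}
with~$\delta(a,b)=b-a$. The first~$\delta$ is onto, by~\eqref{eqhodge} applied to~$H^{k-1}$. So~$H^k(B_q)$ is the kernel of the second one.
\end{proof}

\subsection{Proof of the main theorem}\label{parproof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Since~$\PL$ turns finite disjoint unions into products, we may take~$U$ connected. By Proposition~\ref{propdescent}, it is enough to show that~$A$ is~$r$-formal.
\begin{enumerate}
\item Let~$k\leq r+1$. Both~$H^{k-1}(U)$ and~$H^k(U)$ are pure, of weights~$k-1$ and~$k$. Lemma~\ref{lemB} and~\eqref{eqhodge} give
$$H^k(B)=\bigoplus_{q\geq0}H^{k-q,q}.$$
On the summand~$H^{k-q,q}$, the map~$\alpha$ induces the inclusion into~$H^k$, and~$\beta$ induces the projection to~$F^{k-q}H^k/F^{k-q+1}H^k$, which is bijective. No summand of~\eqref{eqhodge} is missing, because~$F^{k+1}H^k=0$. Hence both maps in~\eqref{eqzigzag} are bijective on cohomology in all degrees~$k\leq r+1$.

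\item Here~$G_0=Z_0$ suffices. It is a sub-cdga of~$A$ with zero differential. By Lemma~\ref{lemG}, it injects into cohomology in every degree~$k$, with image~$F^kH^k$. Let~$k\leq r$. Then~\eqref{eqhodge} with~$w=2k$ gives~$H^k=F^kH^k\oplus\overline{F^{k+1}H^k}=F^kH^k$. So~$G_0\subset A$ is an~$r$-quasi-isomorphism.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
Suppose that~$U$ is compact. The constant paths in~$B_q$ are then the~$\bar\partial$-closed forms of type~$(\bullet,q)$, and~\eqref{eqzigzag} restricts to the classical zig-zag~$A\leftarrow\ker\bar\partial\to H_{\bar\partial}$. For open~$U$, the algebras~$E$ and~$\overline{E}$ differ, and paths take the place of their intersection.
\end{rem}

\subsection{A proof of descent}\label{pardescent}

The reader who accepts Proposition~\ref{propdescent} may skip this paragraph. The idea is that formality amounts to the existence of a certain derivation, which is a linear condition. This is the infinitesimal form of Sullivan's criterion~\cite[Theorem~12.7]{Sul77}, in the spirit of Kaledin~\cite{Kal07}. For descent by a linear retraction, compare~\cite[Remark~3.7]{MSZ23}. The final truncation is the usual argument for pure weight gradings, as in~\cite[\S2]{CH20}.

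We need one standard fact~\cite[\S5]{Sul77},~\cite[\S4]{Suc23}. A cdga whose~$H^0$ is the ground field receives an~$r$-quasi-isomorphism from a minimal algebra generated in degrees~$1,\ldots,r$, and this \emph{$r$-minimal model} is unique up to isomorphism. It is free on a well-ordered set of generators, and the differential of each generator involves only earlier ones.

\begin{proof}[Proof of Proposition~\ref{propdescent}]
Let~$M$ be the~$r$-minimal model of~$R$. Then~$M\otimes\C$ is the~$r$-minimal model of~$R\otimes\C$. By uniqueness, there is an~$r$-quasi-isomorphism~$\varphi:M\otimes\C\to C$ to a cdga with zero differential.

\emph{A derivation over~$\C$.} Let~$e$ be the derivation of~$C$ that multiplies~$C^k$ by~$k$. We construct a degree~$0$ derivation~$\theta$ of~$M\otimes\C$ with~$d\theta=\theta d$ and~$\varphi\theta=e\varphi$, one generator~$v$ at a time. Let~$n\leq r$ be the degree of~$v$. The element~$\theta(dv)$ is already defined, it is closed, and~$\varphi(\theta(dv))=e\varphi(dv)=0$. As~$H^{n+1}(\varphi)$ is injective,~$\theta(dv)=dx$ for some~$x$. As~$H^n(\varphi)$ is onto, we can add a cocycle to~$x$ so that~$\varphi(x)=n\varphi(v)$. Put~$\theta(v)=x$. For~$k\leq r+1$, the injectivity of~$H^k(\varphi)$ shows that~$\theta$ acts on~$H^k(M\otimes\C)$ as multiplication by~$k$.

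\emph{A derivation over~$\Q$.} Choose a~$\Q$-linear map~$\lambda:\C\to\Q$ with~$\lambda(1)=1$. Then~$\mathrm{id}\otimes\lambda:M\otimes\C\to M$ is an~$M$-linear chain map. So~$\theta_0=(\mathrm{id}\otimes\lambda)\circ\theta|_M$ is a derivation of~$M$. It commutes with~$d$, and acts on~$H^k(M)$ as~$k$ for~$k\leq r+1$.

\emph{A zig-zag over~$\Q$.} Take variables~$s$ and~$\varepsilon$ of degrees~$0$ and~$1$. For each integer~$w\geq0$, let~$N_w$ be a copy of~$M[s]\oplus\varepsilon M[s]$, with differential
$$x+\varepsilon y\longmapsto dx+\varepsilon\bigl((\partial_s+w-\theta_0)x-dy\bigr).$$
The obvious products~$N_w\otimes N_{w'}\to N_{w+w'}$ make~$\bigoplus_wN_w$ a cdga, and setting~$s=\varepsilon=0$ maps it to~$M$.

Let~$k\leq r+1$. In the long exact sequence of the subcomplex~$\varepsilon M[s]\subset N_w$, the connecting map on~$H^k(M)[s]$ is~$\partial_s+w-k$. This operator is always onto. Its kernel is zero if~$w\neq k$, and consists of the constants if~$w=k$. Hence~$H^k(N_w)=0$ for~$w\neq k$, and~$H^k(N_k)\to H^k(M)$ is bijective.

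Finally, let~$T_w\subset N_w$ be spanned by the elements of degree~$<w$ and the cocycles of degree~$w$. We get morphisms of cdga's
$$M\longleftarrow\bigoplus_wT_w\longrightarrow\bigoplus_wH^w(N_w),$$
the last algebra having zero differential. For~$k\leq r+1$, the middle term has cohomology~$\bigoplus_{w\geq k}H^k(N_w)=H^k(N_k)$ in degree~$k$, so both maps are bijective on~$H^k$. Thus~$M$ is~$r$-formal, and so is~$R$.
\end{proof}

\section{Complements of arrangements}

\subsection{Deletion and restriction}

Let~$X$ now be any smooth connected variety. A \emph{hypersurface arrangement} in~$X$ is a finite family~$\A=\{L_1,\ldots,L_l\}$ of smooth closed hypersurfaces which, near each point, become hyperplanes in suitable analytic coordinates. Its \emph{strata} are the connected components of the intersections of members of~$\A$, including~$X$ itself. We write~$U(\A)$ for the complement of~$\bigcup_iL_i$.

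For a smooth closed hypersurface~$Z$ in a smooth variety~$V$, the Gysin sequence
\begin{equation}\label{eqgysin}
H^k(V)\longrightarrow H^k(V-Z)\longrightarrow H^{k-1}(Z)(-1)
\end{equation}
is an exact sequence of mixed Hodge structures~\cite{Fuj80,PS08}, where the twist~$(-1)$ raises weights by~$2$. If its outer terms are pure of weight~$2k$, then so is the middle term, because morphisms are strict for the weight filtration. We combine this with the deletion-restriction induction familiar from hyperplane arrangements.

\begin{thm}\label{thmarr}
Fix~$r\in\{0,1,\ldots,\infty\}$. Suppose that each stratum~$S$ of~$\A$ has~$H^k(S)$ pure of weight~$2k$ in the range~$k+\mathrm{codim}(S)\leq r$. Then~$H^k(U(\A))$ is pure of weight~$2k$ for~$k\leq r$, and~$U(\A)$ is~$r$-formal.
\end{thm}

\begin{proof}
By Theorem~\ref{thmmain}(2), only purity has to be proved. We use induction on~$l$, for all~$X$ and~$r$ at once; the statement for~$r=-1$ is empty. If~$l=0$, then~$U(\A)=X$ is a stratum. Otherwise, let~$V$ be the complement of~$L_1\cup\cdots\cup L_{l-1}$ and let~$Z=L_l\cap V$, so that~$U(\A)=V-Z$. By induction,~$H^k(V)$ is pure of weight~$2k$ for~$k\leq r$.

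Let~$Y$ be a component of~$L_l$ that meets~$V$. Distinct hyperplanes meet transversally, so the non-empty sets~$Y\cap L_i$ with~$i<l$ form a hypersurface arrangement in~$Y$, with complement~$Y\cap V$. Its strata are strata of~$\A$, and their codimension in~$Y$ is one less than in~$X$. It therefore satisfies the hypothesis for~$r-1$. By induction,~$H^{k-1}(Z)$ is pure of weight~$2k-2$ for~$k\leq r$. Now apply~\eqref{eqgysin}.
\end{proof}

\subsection{Hyperplane and toric arrangements}

A \emph{toric arrangement} is a finite family of hypersurfaces in~$(\C^*)^n$, each of which is a level set of a non-trivial character.

\begin{thm}\label{thmtoric}
If~$\A$ is an arrangement of hyperplanes in~$\C^n$ or a toric arrangement, then~$H^k(U(\A))$ is pure of weight~$2k$ for all~$k$, and~$U(\A)$ is formal.
\end{thm}

\begin{proof}
Both are hypersurface arrangements; in the toric case, use the local coordinates~$\log z_i$. The strata are affine spaces in the first case and translates of subtori in the second. Their cohomology is generated by products of classes~$dz/z$, which have degree~$1$ and weight~$2$. So Theorem~\ref{thmarr} applies with~$r=\infty$.
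\end{proof}

For hyperplanes, formality goes back to Brieskorn~\cite{Bri73}. For toric arrangements, purity is due to Looijenga~\cite{Loo93}. Their formality was proved in special cases by De Concini--Procesi~\cite{DP05} and by Deshpande--Sutar~\cite{DS14}, who also use deletion and restriction, and in general by Dupont~\cite{Dup16}.

\end{document}
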